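\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Th}{Theorem}[subsection]
\numberwithin{equation}{section}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Frac}{\operatorname{Frac}}
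\newcommand{\KZ}{\operatorname{KZ}}

\begin{document}

\title{Defect in Hecke algebras over fields of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of a character of a Hecke algebra is the order of vanishing of its Schur element. Chlouveraki and Jacon proved that, in characteristic $0$, it is constant on blocks for groups of the infinite series, and they raised the question of positive characteristic. We show that, for every complex reflection group and over every field, the Schur elements of two characters in a block can be matched factor by factor. In characteristic $0$, this means that their quotient specialises to a non-zero rational number. In characteristic $\ell>0$, with no restriction on $\ell$, the number of vanishing factors is a block invariant modulo $\ell-1$, and the leading coefficient is a block invariant up to $\F_\ell^\times$. We also obtain congruences between the Schur elements in a Rouquier family. Finally, we show that the defect conjecture holds unchanged in every characteristic not dividing the order of the group, and that it is false without this hypothesis. The proofs rest on a new family of central elements of the generic Hecke algebra.
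\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra $\cH$ of a complex reflection group $W$ was defined by Brou\'e, Malle and Rouquier \cite{BMR}. It is free of rank $|W|$ over a Laurent polynomial ring. It also carries a canonical symmetrising trace, whose existence was conjectured in \cite{BMM2}; the last cases have recently been settled by Chavli, Chlouveraki, Pfeiffer and Psaromiligkos \cite{CCPP}. Thus every $\chi\in\Irr(W)$ has a Schur element $s_\chi$, which deforms the integer $|W|/\chi(1)$. A specialisation $\theta$ of the parameters in a field divides $\Irr(W)$ into blocks, and we would like to know what the Schur elements in a block have in common.

Suppose that the parameters depend on one variable $y$, and that $y$ is specialised to a complex root of a cyclotomic polynomial $\Phi$. The multiplicity of $\Phi$ in $s_\chi$ is the $\Phi$-defect of $\chi$. Geck \cite{Ge} showed that it is constant on blocks for Weyl groups with equal parameters. Chlouveraki and Jacon \cite{ChJa} proved this for $G(l,p,n)$, apart from $n=2$ with $p$ even, and for certain exceptional algebras of rank $2$. They conjectured it for all $W$, and more cases were verified by Chlouveraki and Malle \cite{ChMa}.

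This paper is about two questions that lie beyond that conjecture. The first concerns positive characteristic, and is raised in \cite[\S 6.2]{ChJa}. Over any field, the blocks of Ariki--Koike algebras are known \cite{LyMa} and the weight of Fayers \cite{Fa} is constant on them. For a general $W$, however, the specialised algebras include the modular group algebras, where the usual defect of a character is not a block invariant. The second question concerns the factors of $s_\chi$ that do \emph{not} vanish. For Weyl groups with equal parameters, $d$-Harish-Chandra theory \cite{BMM1} relates their product to a character degree of a relative Weyl group, but no such group is available in general. Congruences between Schur elements, modelled on those that perfect isometries give for finite groups, are the subject of a lecture of Brou\'e \cite{Br}.

We answer both questions with one statement. Call a \emph{term} the product of a root of unity and a monomial in the parameters. We prove (Theorem \ref{main}) that, for every $W$ and every specialisation $\theta$ in any field, two characters $\chi,\psi$ in the same block satisfy
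$$\frac{s_\chi}{s_\psi}=r\prod_i\frac{1-m_i}{1-m_i'},\qquad\text{where } r\in\Q^\times \text{ and } m_i,m_i' \text{ are terms with } \theta(m_i)=\theta(m_i').$$
This has the following consequences.
\begin{itemize}
\item In characteristic $0$, the quotient of the Schur elements specialises to a non-zero \emph{rational} number (Corollary \ref{rational}). The conjecture of \cite{ChJa} is the assertion that this value is finite and non-zero.
\item In any characteristic $\ell>0$, the number of vanishing binomial factors of $s_\chi$ is a block invariant modulo $\ell-1$, and the value of the remaining factor is a block invariant up to $\F_\ell^\times$ (Theorem \ref{defect}).
\item If $y$ remains generic in characteristic $\ell$, the normalised Schur elements in a block are congruent (Corollary \ref{families}). This refines the constancy of their degree and valuation on Rouquier families, which had been obtained case by case (see \cite{Ch2}).
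\end{itemize}
We also treat the $\Phi$-defect itself in characteristic $\ell$ (Theorem \ref{positive}). It is a block invariant if $\ell\nmid |W|$. It is a block invariant modulo $\ell-1$ if $\ell$ is unramified in the field of definition of $W$, and so for all $\ell$ if $W$ is a Weyl group.

Our main tool is an integrality theorem (Theorem \ref{central}). For a Weyl group with parameter $q$, and for $\kappa$ prime to $|W|$, it says that the Laurent polynomials $s_\chi(q^\kappa)/s_\chi(q)$ are the eigenvalues of a central element of $\cH$. These elements are formally similar to Bott's cannibalistic classes in $K$-theory \cite{Bo}. We construct them by letting automorphisms of $\C$ act on the category $\cO$ of \cite{GGOR}, and on the profinite completion of the braid group. The latter action has been studied by Marin \cite{Mar}, following his work with Michel \cite{MaMi}. Beyond the freeness, splitting and trace theorems recalled in \S\ref{hecke}, we make no use of the classification of complex reflection groups.

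Section 2 collects the preliminaries, and Section 3 constructs the central elements. Section 4 deals with arbitrary specialisations, and Section 5 with cyclotomic Hecke algebras. In Section 6 we show that our congruences cannot be replaced by equalities, and we answer in the negative a question of \cite{ChJa} on essential algebras.

\section{Schur elements and blocks}

\subsection{Symmetric algebras}\label{symm}
Let $R$ be a regular Noetherian domain. Let $A$ be an $R$-algebra, free of finite rank, with a symmetrising trace $\tau$, and assume that $\Frac(R)A$ is split semisimple. An irreducible character $\chi$ has a central idempotent $\be_\chi\in\Frac(R)A$, a central character $\omega_\chi:Z(A)\to R$ and a Schur element $s_\chi\in R$. We have $\tau=\sum_\chi\chi/s_\chi$ and $s_\chi\be_\chi\in A$. A split specialisation of $A$ is semisimple if and only if no Schur element vanishes, and its irreducible characters and Schur elements are then obtained by specialisation \cite[Chapter 7]{GePf}.

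\begin{lemma}\label{compare}
Let $(R',A',\tau')$ satisfy the same assumptions. Let $\phi:A'\to A$ be a ring isomorphism that is semilinear with respect to an isomorphism $\alpha:R'\to R$, and define $\chi'$ by $\phi(\be_{\chi'})=\be_\chi$. Then $\sum_\chi \alpha(s_{\chi'})s_\chi^{-1}\,\be_\chi$ is a unit of $Z(A)$.
\end{lemma}

\begin{proof}
The map $\tau''=\alpha\circ\tau'\circ\phi^{-1}$ is a symmetrising trace on $A$ with Schur elements $\alpha(s_{\chi'})$. Hence there is a central unit $z$ with $\tau(a)=\tau''(za)$ for all $a$. Comparing the coefficients of $\chi$ gives $\omega_\chi(z)=\alpha(s_{\chi'})/s_\chi$.
\end{proof}

A \emph{specialisation} is a homomorphism $\theta:R\to\F$ to an algebraically closed field, and the \emph{$\theta$-blocks} are the connected components of its Brauer graph. Put $\fp=\ker\theta$. We use the following standard facts (see \cite{GeRo} and \cite[Chapter 2]{Ch1}). A set $E$ of characters is a union of $\theta$-blocks if and only if $\sum_{\chi\in E}\be_\chi\in R_\fp A$. In particular, the blocks depend only on $\fp$, and we write $\chi\sim_\fp\psi$ if $\chi$ and $\psi$ are in the same one. In that case,
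\begin{equation}\label{omega}
\omega_\chi(z)\equiv\omega_\psi(z) \bmod \fp\qquad\text{for all } z\in Z(A).
\end{equation}
Call a prime ideal \emph{relevant} if it has height one and contains a Schur element.

\begin{lemma}\label{purity}
The equivalence relation $\sim_\fp$ is generated by the relations $\sim_\fq$, where $\fq\subseteq\fp$ is relevant.
\end{lemma}

\begin{proof}
The ring $R_\fp$ is the intersection of the $R_\fq$ with $\fq\subseteq\fp$ of height one. If such a $\fq$ is not relevant, then $R_\fq A$ contains all the $\be_\chi$.
\end{proof}

\subsection{Hecke algebras}\label{hecke}
Put $\zeta_b=\exp(2\pi i/b)$ and $\mu_b=\langle\zeta_b\rangle$. Let $W\subset\mathrm{GL}(V)$ be a complex reflection group, with field of definition $K$. Let $B=\pi_1(V^{\rm reg}/W)$ be its braid group, and let $\bpi\in B$ be the full twist. If $H=\ker\alpha_H$ is a reflecting hyperplane in the $W$-orbit $\cC$, its pointwise stabiliser $W_H$ is cyclic, of order $e_\cC$. Put $U=\{(\cC,j)\mid 0\le j<e_\cC\}$. The algebra $\cH$ is the quotient of the group algebra of $B$ over $\Z[u_{\cC,j}^{\pm1}]$ by the relations
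$$\prod_{0\le j<e_\cC}(\bs-u_{\cC,j})=0,$$
where $\bs$ is a monodromy generator around a hyperplane of $\cC$. We write $T_\beta$ for the image of $\beta\in B$.

\begin{Th}[{see \cite{CCPP} and the references there}]\label{trace}
The algebra $\cH$ is free of rank $|W|$. It has a symmetrising trace $\tau$ that becomes the canonical trace of the group algebra under $u_{\cC,j}\mapsto\zeta_{e_\cC}^j$, and that satisfies
\begin{equation}\label{bmm}
\tau(T_\beta^{-1})^*=\tau(T_{\beta\bpi})/\tau(T_\bpi)\qquad(\beta\in B),
\end{equation}
where $*$ inverts the $u_{\cC,j}$.
\end{Th}

Let $N$ be the number of roots of unity in $K$, and introduce variables $\bv=(v_{\cC,j})$ with $u_{\cC,j}=\zeta_{e_\cC}^jv_{\cC,j}^N$. By Malle \cite{Mal}, $K(\bv)\cH$ is split semisimple. We identify its irreducible characters with $\Irr(W)$ through $\bv\mapsto1$. We have $s_\chi\in\Z_K[\bv^{\pm1}]$, and $s_\chi$ takes the value $|W|/\chi(1)$ at $\bv=1$.

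For $k\in\C^U$ or $k\in\C[[t]]^U$, put $\bv(k)=\exp(2\pi ik/N)$. We write $f(k)$ for the value at $\bv(k)$ of a function $f$ of $\bv$, and $\cH_k$ for the corresponding algebra over $\C$ or $\C[[t]]$.

\subsection{Rational Cherednik algebras}\label{cher}
Let $\epsilon_{H,j}\in\C W_H$ be the primitive idempotent on which $W_H$ acts by $\det^j$, and put
$$a_H(k)=e_\cC\sum_j k_{\cC,j}\,\epsilon_{H,j}\qquad(H\in\cC).$$
The central element $\sum_Ha_H(k)$ acts on the simple module $V_\chi$ by a scalar $c_\chi(k)$, which is a linear form in $k$ with rational coefficients.

Let $S$ be $\C$ or $\C[[t]]$, let $\bk\in S^U$ have constant term $k$, and write $a_H=a_H(\bk)$. The rational Cherednik algebra is generated by $S[V]$, by $W$ and by the Dunkl operators $D_x=\partial_x-\sum_H\alpha_H(x)\alpha_H^{-1}a_H$, for $x\in V$. On the standard module $\Delta_\bk(\chi)=S[V]\otimes V_\chi$, the operator $D_x$ acts by
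\begin{equation}\label{dunkl}
\partial_x+\sum_H\frac{\alpha_H(x)}{\alpha_H}\,(a_H^\chi-a_H),
\end{equation}
where $a_H^\chi$ is the action of $a_H$ on $V_\chi$ alone and $a_H$ acts diagonally. We need the following results of \cite{GGOR}; for the case $S=\C[[t]]$, see also \cite[\S5]{Ro}. We have normalised the parameters so as to match \S\ref{hecke}.
\begin{enumerate}
\item[(K1)] The category $\cO_\bk$ is a highest weight category over $S$ with standard objects $\Delta_\bk(\chi)$, for the order in which $\psi<\chi$ when $c_\psi(k)-c_\chi(k)\in\Z_{>0}$. We denote its simple objects by $L(\chi)$.
\item[(K2)] The functor $\KZ:\cO_\bk\to\cH_\bk\text{-mod}$ is represented by a projective object $P$, and $\cH_\bk\cong\mathrm{End}(P)^{\rm op}$. It induces a bijection on blocks. The dimension of $\KZ(L(\chi))$ is the rank of $L(\chi)$ over $\C[V]$.
\item[(K3)] The module $\KZ(\Delta_\bk(\chi))$ is the monodromy representation of $\dd+\sum_Ha_H^\chi\,\dd\log\alpha_H$. The element $T_\bpi$ acts on it by $\exp(2\pi ic_\chi(\bk))$.
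\end{enumerate}
This monodromy representation depends holomorphically on the parameter, and it is $V_\chi$ at the parameter $0$. Its character is therefore the specialisation of the generic character $\chi$.

\subsection{The form of the Schur elements}\label{form}
A monomial in $\bv$ is \emph{primitive} if its exponents have greatest common divisor $1$. From each pair $\{M,M^{-1}\}$ of primitive monomials we select one, and call it \emph{normalised}. The next lemma is known (see \cite[Theorem 4.2.5]{Ch1} and \cite[Lemma 2.7]{BMM2}); we include a case-free proof. Put $c_0=|W|^{-1}\sum_\chi\chi(1)^2c_\chi$.

\begin{lemma}\label{shape}
Let $\chi\in\Irr(W)$.
\begin{enumerate}
\item[(a)] There are a constant $\xi_\chi$, a monomial $M_\chi$, normalised monomials $M_i$ and roots of unity $\omega_i\ne1$ with
\begin{equation}\label{fact}
s_\chi=\xi_\chi M_\chi\prod_i(1-\omega_iM_i),\qquad \xi_\chi\prod_i(1-\omega_i)=\frac{|W|}{\chi(1)}.
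\end{equation}
\item[(b)] For real $k$ near $0$, we have $\overline{s_\chi(k)}=\exp\big(2\pi i(c_0(k)-c_\chi(k))\big)\,s_\chi(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If no difference $c_\psi(k)-c_{\psi'}(k)$ is a non-zero integer, then $\cO_k$ and $\cH_k$ are semisimple, so $s_\chi(k)\neq0$. Hence the zeros of $s_\chi$ in $(\C^\times)^U$ lie in finitely many hypersurfaces $\{M=1\}$, with $M\ne1$ a monomial. The irreducible components of these have the form $\{\omega M'=1\}$, with $M'$ normalised and $\omega$ a root of unity. This gives the factorisation, and the rest follows on setting $\bv=1$.

(b) By \eqref{bmm} for $\beta=1$ and $\beta=\bpi^{-1}$, we have $\tau(1)=1$ and $\tau(T_\bpi)$ is a unit. Its value at $k=0$ is $1$, so it equals $\exp(2\pi i\lambda(k))$ for a linear form $\lambda$. Expanding $\tau(T_\bpi)-1=\sum_\chi\chi(1)(e^{2\pi ic_\chi}-1)/s_\chi$ to first order gives $\lambda=c_0$.

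For real $k$, the $u_{\cC,j}$ have modulus $1$, so $*$ becomes complex conjugation. Moreover, if $\chi_k$ is the specialisation of $\chi$, then $T_\beta\mapsto\overline{\chi_k(T_\beta^{-1})}$ is again a character of $\cH_k$. For $k$ near $0$ it is irreducible, and it equals $\chi_k$ by continuity. Now compare the coefficients of $\chi_k$ in \eqref{bmm}.
\end{proof}

We fix a multiple $n$ of $|W|$ such that all the $\omega_i$, for all $\chi$, belong to $\mu_n$. From now on, $\cH$ is regarded as an algebra over
$$R=\Z[\zeta_n][\bv^{\pm1}].$$
Every specialisation of $\Z_K[\bv^{\pm1}]$ extends to $R$, with the same blocks. For the same reason, we may replace $n$ by a multiple whenever this is convenient. We denote by $\Lambda$ the group of \emph{terms} $\omega M$, with $\omega\in\mu_n$ and $M$ a monomial. By \eqref{fact}, $\xi_\chi$ belongs to $\Z[\zeta_n]$ and divides $|W|$. Hence a relevant prime $\fq$ has one of two types:
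\begin{enumerate}
\item[(I)] $\fq=(1-\omega M)R$, with $\omega\in\mu_n$ and $M$ normalised;
\item[(II)] $\fq=\fl R$, with $\fl$ a prime of $\Z[\zeta_n]$ above a prime number dividing $|W|$.
\end{enumerate}

\section{Central elements and Galois conjugation}

\subsection{The integrality theorem}
Let $\kappa$ be an integer prime to $n$. There is a unique ring endomorphism $f\mapsto f^{[\kappa]}$ of $R$ with $m^{[\kappa]}=m^\kappa$ for all $m\in\Lambda$. It is injective, so it extends to $\Frac(R)$. The aim of this section is to prove the following result.

\begin{Th}\label{central}
For every integer $\kappa$ prime to $n$, the element
$$z_\kappa=\sum_{\chi\in\Irr(W)}\frac{s_\chi^{[\kappa]}}{s_\chi}\,\be_\chi$$
belongs to $\cH$.
\end{Th}

By Lemma \ref{shape}(b), we have $z_{-1}=\tau(T_\bpi)T_\bpi^{-1}$. The theorem thus extends to all Galois automorphisms a property that \eqref{bmm} provides for complex conjugation.

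The ring $R$ is normal, and $z_\kappa\in R_\fq\cH$ for every height one prime $\fq$ that is not relevant. It is therefore enough to prove that $z_\kappa\in R_\fq\cH$ for $\fq$ of types (I) and (II). We do so in Propositions \ref{typeI} and \ref{typeII}.

\subsection{Conjugating the Cherednik algebra}
Let $\sigma$ be a field automorphism of $\C$. Then $V^\sigma=\C\otimes_\sigma V$ is another reflection representation of $W$, with the same subgroups $W_H$, the same set $U$ and the same field $K$. We mark the objects attached to it by a superscript $\sigma$. Its Hecke algebra $\cH^\sigma$ is defined exactly as in \S\ref{hecke}, with the same roots of unity $\zeta_{e_\cC}$. Since $\epsilon^\sigma_{H,j}=\sigma(\epsilon_{H,j})$, we have
\begin{equation}\label{csigma}
c^\sigma_{\sigma\chi}=c_\chi\quad\text{and}\quad c_0^\sigma=c_0,\qquad\text{where }\sigma\chi=\sigma\circ\chi\in\Irr(W).
\end{equation}
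We let $\sigma$ act on $\C[[t]]$ through the coefficients.

\begin{lemma}\label{twist}
Let $\bk=k+tk'$ with $k,k'\in\Q^U$, and assume that no Schur element of $\cH$ or $\cH^\sigma$ vanishes at $\bk$. There is a $\sigma$-semilinear ring isomorphism $\cH_\bk\to\cH^\sigma_\bk$ that takes $\be_\chi$ to $\be_{\sigma\chi}$ for all $\chi$.
\end{lemma}

\begin{proof}
As $\sigma(\bk)=\bk$, applying $\sigma$ to coefficients gives a semilinear isomorphism between the Cherednik algebras of $V$ and $V^\sigma$ with parameter $\bk$. We obtain a semilinear equivalence $\cO_\bk\to\cO^\sigma_\bk$. It takes $\Delta_\bk(\chi)$ to $\Delta^\sigma_\bk(\sigma\chi)$, and it preserves the rank of a simple object over the polynomial ring. By (K2), this rank is the multiplicity of its projective cover in $P$. Hence $P$ is taken to an object isomorphic to $P^\sigma$, and we pass to endomorphism rings. The idempotents correspond as stated, because $\be_\chi$ is the primitive central idempotent that acts non-trivially on $\C((t))\otimes\mathrm{Hom}(P,\Delta_\bk(\chi))$.
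\end{proof}

\begin{Prop}\label{same}
We have $s^\sigma_{\sigma\chi}=s_\chi$ for all $\chi\in\Irr(W)$.
\end{Prop}

\begin{proof}
Consider the finitely many hypersurfaces $\{\omega M=1\}$ given by Lemma \ref{shape}(a) for $\cH$ and $\cH^\sigma$, and let $Y$ be one of them. Points of finite order are Zariski dense in $Y$. We can thus choose $k\in\Q^U$ such that $\bv(k)$ lies on $Y$ and on none of the others, and a direction $k'\in\Q^U$ transversal to $Y$. By Lemmas \ref{compare} and \ref{twist}, the series $s_\chi(\bk)$ and $s^\sigma_{\sigma\chi}(\bk)$ have the same valuation. So $s_\chi$ and $s^\sigma_{\sigma\chi}$ vanish to the same order along $Y$.

Their quotient is therefore a constant times a monomial. The constant is $1$, as we see at $\bv=1$. By Lemma \ref{shape}(b) and \eqref{csigma}, the monomial takes real values for all real $k$ near $0$, so it is trivial.
\end{proof}

\begin{Prop}\label{typeI}
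If $\fq=(1-\omega M)R$ is of type {\rm(I)}, then $z_\kappa\in R_\fq\cH$.
\end{Prop}

\begin{proof}
Suppose that a coordinate $f$ of $z_\kappa$ in an $R$-basis of $\cH$ has the form $(1-\omega M)^{-d}g$, with $d>0$ and $g\in R_\fq^\times$. The order of $\omega$ is prime to $\kappa$, so the points of finite order prime to $\kappa$ are Zariski dense in $Y=\{\omega M=1\}$. Choose such a point $\bv(k)$, of order $n'$, at which $g$ is defined and non-zero and no other binomial of \eqref{fact} vanishes, for any $\chi$. Choose $k'\in\Q^U$ transversal to $Y$, and put $\bk=k+tk'$. Then $f(\bk)\notin\C[[t]]$.

Since $2\pi i$ is transcendental, there is an automorphism $\sigma$ of $\C$ such that
$$\sigma(\zeta_{nn'})=\zeta_{nn'}^\kappa\qquad\text{and}\qquad\sigma(2\pi i)=2\pi i\kappa.$$
From $\bv(\bk)=\bv(k)\exp(2\pi itk'/N)$ we get $\sigma(\bv(\bk))=\bv(\bk)^\kappa$. Hence $\sigma(h(\bk))=h^{[\kappa]}(\bk)$ for all $h\in R$.

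Lemma \ref{twist}, applied to $V^{\sigma^{-1}}$, gives a $\sigma$-semilinear isomorphism $\cH_\bk^{\sigma^{-1}}\to\cH_\bk$. By Lemma \ref{compare} and Proposition \ref{same}, the element $\sum_\chi\sigma(s_\chi(\bk))s_\chi(\bk)^{-1}\be_\chi$ belongs to $\cH_\bk$. This element is the specialisation of $z_\kappa$. Thus $f(\bk)\in\C[[t]]$, a contradiction.
\end{proof}

\subsection{Conjugating the braid group}
Let $\sigma$ be an automorphism of $\C$, and suppose that it raises roots of unity to the power $\hat\kappa\in\widehat\Z^\times$. Put $V'=V^{\sigma^{-1}}$, and let $B'$ and $\cH'$ be its braid group and Hecke algebra. The $\sigma$-semilinear bijection $V'\to V$ identifies the schemes $V'^{\,\rm reg}/W$ and $V^{\rm reg}/W$, together with their $W$-coverings. Their \'etale fundamental groups are the profinite completions of the braid groups. Choosing base points that correspond, we obtain an isomorphism
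$$\gamma:\widehat{B'}\longrightarrow\widehat B$$
that commutes with the projections onto $W$.

An inertia group along the component $\cC$ of the discriminant is canonically a quotient of $\varprojlim\mu_b$. Up to conjugacy, a monodromy generator is the image of $(\zeta_b)_b$ (see \cite[XII, XIII]{SGA}). Transport by $\sigma$ respects inertia groups and replaces $\zeta_b$ by $\sigma(\zeta_b)$. This gives the classical branch cycle lemma: if $\bs'\in B'$ and $\bs\in B$ are monodromy generators for the same orbit $\cC$, then
\begin{equation}\label{branch}
\gamma(\bs')\ \text{ is conjugate in $\widehat B$ to }\ \bs^{\hat\kappa}.
\end{equation}

\begin{Prop}\label{typeII}
If $\fq=\fl R$ is of type {\rm(II)}, then $z_\kappa\in R_\fq\cH$.
\end{Prop}

\begin{proof}
Let $\ell$ be the prime number below $\fl$; it divides $n$. Choose $\sigma$ such that the component of $\hat\kappa$ at every prime dividing $n$ is $\kappa$. Let $\widehat R$ and $\widehat R'$ be the completions of $R$ at the maximal ideals $\mathfrak m=(\fl,\bv-1)$ and $(\sigma^{-1}\fl,\bv-1)$. They are power series rings in the $v_{\cC,j}-1$. Since $\ell\nmid\kappa$, the map $f\mapsto f^{[\kappa]}$ extends to an isomorphism $\alpha:\widehat R'\to\widehat R$, which preserves the ideal generated by the $v_{\cC,j}-1$.

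The ring $\widehat R\cH$ is profinite, so $\beta\mapsto T_\beta$ extends to a continuous homomorphism $\rho:\widehat B\to(\widehat R\cH)^\times$. The Hecke relation implies that $\prod_j(T_\bs^b-u_{\cC,j}^b)=0$ for every integer $b>0$. By continuity, the same holds for $b=\hat\kappa$. As $v_{\cC,j}$ lies in the pro-$\ell$ group $1+\mathfrak m\widehat R$, we have
$$u_{\cC,j}^{\hat\kappa}=\zeta_{e_\cC}^{j\kappa}\,v_{\cC,j}^{N\kappa}=\alpha(u_{\cC,j}).$$
By \eqref{branch}, the map $\rho\circ\gamma$ therefore defines an $\alpha$-semilinear ring homomorphism $\phi:\widehat R'\cH'\to\widehat R\cH$.

At $\bv=1$, it becomes the map $\sum a_ww\mapsto\sum\alpha(a_w)w$ between group algebras. Both algebras are free of rank $|W|$, so $\phi$ is bijective by Nakayama's lemma. Characters are labelled by their values at $\bv=1$, so $\phi(\be_{\sigma^{-1}\chi})=\be_\chi$. Lemma \ref{compare} and Proposition \ref{same} now give $z_\kappa\in\widehat R\cH$. Finally, $\widehat R\cap\Frac(R)=R_{\mathfrak m}\subseteq R_\fq$.
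\end{proof}

This completes the proof of Theorem \ref{central}.

\section{Defect for arbitrary specialisations}

In this section, $\theta:R\to\F$ is any specialisation, and $\fp$ is its kernel.

\subsection{Matching the factors of the Schur elements}
We can now prove our main result.

\begin{Th}\label{main}
Let $W$ be a complex reflection group, and let $\chi,\psi\in\Irr(W)$ be in the same $\theta$-block. There exist $r\in\Q^\times$ and finitely many $m_i,m_i'\in\Lambda\setminus\{1\}$ such that
$$\frac{s_\chi}{s_\psi}=r\prod_i\frac{1-m_i}{1-m_i'}\qquad\text{and}\qquad\theta(m_i)=\theta(m_i')\ \text{ for all }i.$$
\end{Th}

\begin{proof}
The products of this form make up a subgroup $\Gamma_\fp$ of $\Frac(R)^\times$, and $\Gamma_\fq\subseteq\Gamma_\fp$ if $\fq\subseteq\fp$. By Lemma \ref{purity}, we may assume that $\fp$ is relevant. Note that $\Gamma_\fp$ contains every term $m\ne1$ with $\theta(m)=1$, since $m=-(1-m)/(1-m^{-1})$.

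We will use the following observation. If $g$ is a non-zero rational function over a field, $\kappa>1$, and $g(x_1^\kappa,x_2^\kappa,\ldots)$ is a constant multiple of $g(x_1,x_2,\ldots)$, then $g$ is constant. Indeed, the substitution multiplies by $\kappa$ the degree of $g$ as a rational map in each variable.

Put $f=s_\chi/s_\psi$. By Theorem \ref{central} and \eqref{omega},
\begin{equation}\label{key}
s_\chi^{[\kappa]}/s_\chi\equiv s_\psi^{[\kappa]}/s_\psi \bmod \fp\qquad\text{for all $\kappa$ prime to $n$}.
\end{equation}

\emph{Type} (I). Let $\fp=(1-\omega M)R$. Extend $M$ to a basis $M,x_1,x_2,\ldots$ of the group of monomials. Let $h\mapsto\tilde h$ be the substitution $M\mapsto\omega^{-1}$, which fixes the $x_i$ and the constants. It is defined on $R_\fp$, it commutes with $[\kappa]$, and it takes terms to terms. Its kernel is $\fp R_\fp$, and $\tilde h\equiv h\bmod\fp R_\fp$.

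If $h=(1-\omega M)^dg$ with $g\in R_\fp^\times$, then $h^{[\kappa]}/h$ is a unit of $R_\fp$, with image $\kappa^d\tilde g^{[\kappa]}/\tilde g$. Write $f$ in this way. Then \eqref{key} says that
$$\kappa^d\,\tilde g^{[\kappa]}=\tilde g\qquad\text{in }\Q(\zeta_n)(x_1,x_2,\ldots).$$
For $\kappa=n+1$, the constants are fixed, so the observation shows that $\tilde g$ is constant and that $d=0$. Letting $\kappa$ vary, we find that $\tilde g$ is fixed by $\mathrm{Gal}(\Q(\zeta_n)/\Q)$. Thus $r:=\tilde f$ belongs to $\Q^\times$.

By \eqref{fact} and since $d=0$, we have $f=\xi\, m_0\prod_{i\ge1}(1-m_i)^{\pm1}$, where $\xi$ is constant, the $m_i$ are terms, and $1-m_i\notin\fp$ for $i\geq1$. In particular, $\tilde m_i\ne1$ for $i\geq 1$. Hence
$$f=r\,\frac{f}{\tilde f}=r\,\frac{m_0}{\tilde m_0}\prod_{i\ge1}\Big(\frac{1-m_i}{1-\tilde m_i}\Big)^{\pm1}\in\Gamma_\fp.$$

\emph{Type} (II). Let $\fp=\fl R$. By \eqref{fact},
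$$g:=\frac{\xi_\psi}{\xi_\chi}\,f=\frac{M_\chi\prod_i(1-\omega_iM_i)}{M_\psi\prod_i(1-\omega_i'M_i')}$$
is a unit of $R_\fp$. Take $\kappa=n+1$ in \eqref{key}. The constants $\xi_\chi$ and $\xi_\psi$ cancel, and we see that the reduction of $g$ modulo $\fl$ is invariant under $\bv\mapsto\bv^\kappa$. So this reduction is constant.

Modulo $\fl$, the binomials in $g$ remain irreducible, and two of them are associated only if they are equal. By unique factorisation, we can number them so that $M_i=M_i'$ and $\omega_i\equiv\omega_i'\bmod\fl$ for all $i$. It follows that $M_\chi=M_\psi$. The second equality of \eqref{fact} now gives
$$f=\frac{\psi(1)}{\chi(1)}\prod_i\frac{1-\omega_iM_i}{1-\omega_i'M_i}\cdot\frac{1-\omega_i'}{1-\omega_i}\in\Gamma_\fp.$$
This proves the theorem.
\end{proof}

\subsection{Defect and leading coefficient}
Let $\F_0$ be the prime field of $\F$. Let $p$ be its characteristic exponent, so that $p=1$ in characteristic $0$. We can always write
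\begin{equation}\label{thetafact}
s_\chi=g\prod_{i=1}^d(1-m_i),\qquad g\in R_\fp^\times,\quad m_i\in\Lambda\setminus\{1\},\quad\theta(m_i)=1.
\end{equation}
This follows from \eqref{fact}. Indeed, if $\theta(\xi_\chi)=0$, then $p$ is a prime dividing $n$, and $1-\omega$ is a uniformiser at $\fp\cap\Z[\zeta_n]$ for any generator $\omega$ of the $p$-part of $\mu_n$.

\begin{Def}
The \emph{$\theta$-defect} of $\chi$ is the class of $d$ in $\Z/(p-1)\Z$. The \emph{$\theta$-leading coefficient} of $\chi$ is the class of $\theta(g)$ in $\F^\times/\F_0^\times$.
\end{Def}

In characteristic $0$, the $\theta$-defect is an integer, namely the order of vanishing of $s_\chi$ at $\theta$. For $p>1$, the identity $1-m^p=\prod_{\omega\in\mu_p}(1-\omega m)$ forces us to read $d$ modulo $p-1$.

\begin{Th}\label{defect}
For every complex reflection group and every specialisation $\theta$, the $\theta$-defect and the $\theta$-leading coefficient do not depend on the factorisation \eqref{thetafact}, and they are constant on $\theta$-blocks.
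\end{Th}

\begin{proof}
Call a unit of $R_\fp$ \emph{negligible} if its image lies in $\F_0$. Let $m_i\ne1$ be finitely many terms with $\theta(m_i)=1$, and suppose that $h=\prod_i(1-m_i)^{b_i}$ is a unit of $R_\fp$. We claim that $h$ is negligible and that $\sum_ib_i\equiv0\bmod(p-1)$.

To prove this, we enlarge $n$ so that it is divisible by $p$ and so that the roots of unity used below lie in $\mu_n$. Fix a generator $\omega_0$ of the $p$-part of $\mu_n$. Let $\mathcal P$ consist of the binomials $1-\omega M\in\fp$ with $M$ normalised, together with $1-\omega_0$ if $p>1$. These are pairwise non-associated prime elements of $R_\fp$. The claim follows if we show that each $1-m_i$ is a negligible unit times a product of elements of $\mathcal P$ whose number is a power of $p$. Indeed, these elements must then cancel in $h$, and every power of $p$ is congruent to $1$ modulo $p-1$.

Let $m=m_i$. Replacing $m$ by $m^{-1}$ changes $1-m$ by a negligible unit. We may thus assume that $m=x^b$ with $b>0$ and $1-x\in\mathcal P$. If $m$ is constant, this holds with $x=\omega_0$. Otherwise, we take a $b$-th root $x=\omega M$ of $m$ with $M$ normalised, and adjust $\omega$ by an element of $\mu_b$ so that $\theta(x)=1$.

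Write $b=b_pb'$, where $b_p$ is the $p$-part of $b$ (so $b_p=1$ if $p=1$). The quotient $(1-x^b)/(1-x^{b_p})$ has image $b'$, so it is negligible, and
$$1-x^{b_p}=\prod_{\omega\in\mu_{b_p}}(1-\omega x).$$
If $x$ is not constant, these $b_p$ factors belong to $\mathcal P$. If $x=\omega_0$, then $b_p$ is smaller than the order of $\omega_0$, because $m\neq1$. Each $\omega x$ is then of the form $\omega_0^j$ with $j\equiv1\bmod p$, so $(1-\omega x)/(1-\omega_0)$ is negligible. This proves the claim.

By the claim, the rule $g\prod_i(1-m_i)^{b_i}\mapsto(\sum_ib_i,\theta(g))$ defines a homomorphism to $\Z/(p-1)\Z\times\F^\times/\F_0^\times$ from the group of all such products with $g\in R_\fp^\times$. In particular, our invariants are well defined. This homomorphism is trivial on $(1-m)/(1-m')$ whenever $\theta(m)=\theta(m')$. It is also trivial on $\Q^\times$, since $p=\prod_{j=1}^{p-1}(1-\zeta_p^j)$. By Theorem \ref{main}, it is trivial on $s_\chi/s_\psi$ whenever $\chi\sim_\fp\psi$.
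\end{proof}

\section{Defect in cyclotomic Hecke algebras}

Let $\varphi:v_{\cC,j}\mapsto y^{r_{\cC,j}}$, with $r_{\cC,j}\in\Z$, be a cyclotomic specialisation. The cyclotomic Hecke algebra $\cH_\varphi$ has Schur elements $S_\chi(y)=\varphi(s_\chi)\in\Z_K[y^{\pm1}]$. For $\eta\in\C^\times$, let $\nu_\eta(\chi)$ be the order of vanishing of $S_\chi$ at $\eta$. If $\eta$ is a root of unity with minimal polynomial $\Phi$ over $K$, this is the $\Phi$-defect of \cite{ChJa}.

\subsection{Characteristic zero}

\begin{Cor}\label{rational}
If $\chi$ and $\psi$ are in the same block of $\cH_\varphi$ for $y\mapsto\eta\in\C^\times$, then $S_\chi/S_\psi$ is regular at $\eta$, and its value there is a non-zero rational number.
\end{Cor}

\begin{proof}
Let $\theta$ be the composite specialisation of $R$. In \eqref{thetafact}, take for the $1-m_i$ the vanishing binomials of \eqref{fact}. Then $\varphi(m_i)=(y/\eta)^{b_i}$, and $b_i\ne0$ because $\omega_i\ne1$. So $S_\chi(y)/(1-y/\eta)^d$ takes the value $\theta(g)\prod_ib_i$ at $\eta$. By Theorem \ref{defect}, both $d$ and the class of this value in $\C^\times/\Q^\times$ are constant on the block.
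\end{proof}

\subsection{Families}
Write $S_\chi(y)=\beta_\chi y^{a_\chi}P_\chi(y)$, where $\beta_\chi$ is a constant and $P_\chi$ is a polynomial with $P_\chi(0)=1$. By \eqref{fact}, we have $P_\chi\in\Z_K[y]$, and the leading coefficient of $P_\chi$ is a root of unity. The Rouquier families are the classes generated by the blocks of $\cH_\varphi$ at the primes $\fl\,\Z_K[y^{\pm1}]$, as $\fl$ runs over the maximal ideals of $\Z_K$ \cite[\S4.4]{Ch1}.

\begin{Cor}\label{families}
If $\chi$ and $\psi$ are in the same block of $\cH_\varphi$ at $\fl\,\Z_K[y^{\pm1}]$, then
$$a_\chi=a_\psi\qquad\text{and}\qquad P_\chi\equiv P_\psi\bmod\fl.$$
In particular, the valuation and the degree of $S_\chi$ are constant on Rouquier families.
\end{Cor}

\begin{proof}
Let $\theta:R\to\overline{\F_\ell(y)}$ be $\varphi$ followed by reduction modulo a prime above $\fl$, and take the factorisation \eqref{thetafact} that comes from \eqref{fact}. As $\theta(m_i)=1$, each $\varphi(1-m_i)$ is a constant, and this constant is non-zero. Hence $\theta(g)$ is the reduction of $y^{a_\chi}P_\chi$ multiplied by an element of $\overline\F_\ell^{\,\times}$. By Theorem \ref{defect}, the reductions of $y^{a_\chi}P_\chi$ and $y^{a_\psi}P_\psi$ are proportional. Both have lowest coefficient $1$, so they are equal.
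\end{proof}

\subsection{Roots of unity in positive characteristic}
Let $\ell$ be a prime, and fix a homomorphism $x\mapsto\bar x$ from the algebraic integers onto $\overline\F_\ell$. Every element of $\overline\F_\ell^{\,\times}$ equals $\bar\eta$ for a unique root of unity $\eta$ of order prime to $\ell$. Given such an $\eta$, let $\theta_0:R\to\C$ be $\varphi$ followed by $y\mapsto\eta$, and let $\theta:R\to\overline\F_\ell$ be its reduction.

\begin{Th}\label{positive}
Let $\chi$ and $\psi$ be in the same $\theta$-block.
\begin{enumerate}
\item[(a)] If $\ell$ is unramified in $K$, then $\nu_\eta(\chi)\equiv\nu_\eta(\psi)\bmod(\ell-1)$.
\item[(b)] If $\ell$ does not divide $|W|$, then $\chi$ and $\psi$ are in the same $\theta_0$-block, and $\nu_\eta(\chi)=\nu_\eta(\psi)$.
\end{enumerate}
\end{Th}

If $\ell\nmid n$, part (b) follows from Corollary \ref{rational} by an argument in the style of \cite{GeRo}. To cover all $\ell\nmid|W|$ without inspecting tables of Schur elements, we use the next lemma. Its proof combines the homotopy formula of Dunkl and Opdam \cite[\S2.2]{DuOp} with the familiar passage from a Jantzen sum formula to blocks, as in \cite{LyMa}.

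\begin{lemma}\label{scale}
Let $k\in\C^U$, and let $j$ be a positive integer with $j\equiv1\bmod|W|$. Two characters in the same block of $\cH_k$ are in the same block of $\cH_{jk}$.
\end{lemma}

\begin{proof}
Put $\mathrm{tr}_b(w)=\mathrm{Trace}(w^b\,|\,V^*)$. Define $J_k(\chi,\psi)=\langle\chi\cdot\mathrm{tr}_b,\psi\rangle$ if $b=c_\psi(k)-c_\chi(k)$ is a positive integer, and $J_k(\chi,\psi)=0$ otherwise. Since $\mathrm{tr}_{jb}=\mathrm{tr}_b$, the condition $J_k(\chi,\psi)\ne0$ implies $J_{jk}(\chi,\psi)\neq0$. By (K2), it suffices to show, for every $k$, that the blocks of $\cO_k$ are the classes of the equivalence relation $\approx$ generated by $J_k(\chi,\psi)\ne0$.

Work over $S=\C[[t]]$ with $\bk=(1+t)k$. As a graded $W$-module, the costandard module $\nabla_\bk(\chi)$ is $S[V]\otimes V_\chi$, and $D_x$ acts on it by $\partial_x$. Let $\iota:\Delta_\bk(\chi)\to\nabla_\bk(\chi)$ be the canonical graded map, which is the identity in degree $0$, and let $Q$ be its cokernel. For $b>0$ and $\psi\in\Irr(W)$, put
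$$C^i=\mathrm{Hom}_W\big(V_\psi,\ S[V]_{b-i}\otimes V_\chi\otimes{\textstyle\bigwedge^i}V^*\big).$$
This complex is exact both for the de Rham differential $\dd_0$ and for the contraction $\partial$ with the Euler vector field. The operators \eqref{dunkl} define a third differential,
$$\dd_\bk=\dd_0+\sum_H\dd\log\alpha_H\wedge(a_H^\chi-a_H),$$
and $\iota\,\dd_\bk=\dd_0\,\iota$. In this formula we may let $a_H$ act on all three tensor factors, because $W_H$ acts trivially on forms modulo $\dd\alpha_H$. Then $a_H$ commutes with $\partial$, and
$$\partial\dd_\bk+\dd_\bk\partial=\delta,\qquad\text{where }\delta=b+c_\chi(\bk)-c_\psi(\bk).$$
The valuation $\nu$ of $\delta$ is $1$ if $b=c_\psi(k)-c_\chi(k)$, and $0$ otherwise. In particular, $\delta\ne0$. The lowest degree part of $\ker\iota$ would be killed by $\dd_\bk$ and $\partial$, so $\iota$ is injective and $Q$ has finite length.

Let $Z^i\subseteq C^i$ be the kernel of $\partial$, and let $r_i$ be its rank. The modules $Z^i\oplus\dd_\bk Z^{i-1}$ form an exact subcomplex of $(C,\dd_\bk)$. They have colength $\nu r_{i-1}$ in $C^i$, since $\partial$ identifies $C^i/Z^i$ with $Z^{i-1}$. The quotient of $(C,\dd_0)$ by the image of this subcomplex under $\iota$ is exact. Therefore
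$$\sum_i(-1)^i\,\mathrm{length}(C^i/\iota C^i)=\nu\sum_i(-1)^ir_i=\nu\sum_i(-1)^{i-1}i\,\mathrm{rank}(C^i)=\nu\,\langle\chi\cdot\mathrm{tr}_b,\psi\rangle.$$
Here we used $\mathrm{rank}(C^i)=r_i+r_{i-1}$, and then Newton's identity $p_b=\sum_i(-1)^{i-1}i\,e_ih_{b-i}$ for symmetric functions.

The left-hand side is the coefficient of $X^b\psi$ in the product of $\det(1-Xw\,|\,V^*)$ with the graded character of $Q$, counted by lengths. Up to a shift by $c_\chi(k)$, the grading is given by the generalised eigenspaces of the Euler element, so this character determines the class of $Q$ in the Grothendieck group of $\cO_k$. We conclude that
\begin{equation}\label{sum}
[Q]=\sum_\psi J_k(\chi,\psi)\,[\Delta_k(\psi)].
\end{equation}

We have $Q/tQ=\nabla_k(\chi)/L(\chi)$ and $[\nabla_k(\chi)]=[\Delta_k(\chi)]$. So the composition factors of $Q$ are exactly those of $\Delta_k(\chi)$ other than $L(\chi)$. The $[\Delta_k(\psi)]$ form a basis compatible with the blocks, so \eqref{sum} shows that each $\approx$-class lies in a block. Conversely, let $L(\psi)$ occur in $\Delta_k(\chi)$, with $\psi\neq\chi$. By \eqref{sum}, it occurs in some $\Delta_k(\chi')$ with $J_k(\chi,\chi')\ne0$, and then $\chi'<\chi$. By induction on the order, $\psi\approx\chi'\approx\chi$. Hence each block lies in an $\approx$-class.
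\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
(a) Enlarge $n$ so that it is divisible by $\ell$ and by the order of $\eta$. Choose $\kappa$ congruent to $1$ modulo the $\ell'$-part of $n$, and congruent to a primitive root modulo $\ell$. The automorphism $\zeta_n\mapsto\zeta_n^\kappa$ lies in the inertia group at $\ell$, so it fixes $K$. Thus $\varphi(\omega_\chi(z_\kappa))=S_\chi(y^\kappa)/S_\chi(y)$. As $\eta^\kappa=\eta$, the value of this Laurent polynomial at $\eta$ is $\kappa^{\nu_\eta(\chi)}$. By \eqref{omega}, we have $\kappa^{\nu_\eta(\chi)}\equiv\kappa^{\nu_\eta(\psi)}\bmod\ell$, as required.

(b) By Lemma \ref{purity}, we may assume that $\chi\sim_\fq\psi$ for a relevant prime $\fq\subseteq\ker\theta$. Since $\ell\nmid|W|$, it has type (I), say $\fq=(1-\omega M)R$. Choose $j>0$ divisible by the $\ell$-part of $n$ and congruent to $1$ modulo its $\ell'$-part. Then $j\equiv1\bmod|W|$, and $\omega^j$ is the $\ell'$-part of $\omega$.

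Extend $M$ to a basis of the group of monomials. Choose $k$ such that $M(k)=\omega^{-1}$ and the other basis elements take algebraically independent values. Evaluation at $k$ has kernel $\fq$, and evaluation at $jk$ has kernel $\fq'=(1-\omega^jM)R$. By Lemma \ref{scale}, $\chi\sim_{\fq'}\psi$.

Now $\theta_0(\omega^jM)$ is a root of unity of order prime to $\ell$, and its reduction is $\theta(\omega M)=1$. So it equals $1$, and $\fq'\subseteq\ker\theta_0$. Hence $\chi$ and $\psi$ are in the same $\theta_0$-block, and Corollary \ref{rational} applies.
\end{proof}

\section{Defect at bad primes and in other essential algebras}

\subsection{Primes dividing the order of the group}
One might hope for an equality of defects over every field. The following examples show that this is false. In the first two, $q$ is the usual Iwahori--Hecke parameter, and the Schur elements can be found in \cite{GePf}.

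\begin{exa}
Let $W=\mathfrak S_{\ell^2}$, and let $\theta(q)=1$ in characteristic $\ell$. The partitions $\lambda=(\ell^2)$ and $\mu=(\ell,\ldots,\ell)$ have empty $\ell$-core, so they are in the same block. Each has exactly $\ell$ hook lengths divisible by $\ell$. Just one hook length of $\lambda$, and none of $\mu$, is divisible by $\ell^2$. By the hook formula, $s_\lambda/s_\mu$ is $\Phi_{\ell^2}(q)$ times a unit of $R_\fp$. So, whatever positive weights are given to the irreducible factors that vanish under $\theta$, their weighted number is not a block invariant.
\end{exa}

\begin{exa}
Let $W$ be of type $G_2$, with equal parameters. The trivial and reflection characters have Schur elements $\Phi_2^2\Phi_3\Phi_6$ and $6q^{-1}\Phi_6$. They are in the same block for $q=\zeta_6$, and hence for $q=-1$ in characteristic $3$. Their $\Phi_2$-defects are $2$ and $0$. Thus the congruence of Theorem \ref{positive}(a) cannot be improved in this case.
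\end{exa}

\begin{exa}
Let $\ell$ be any prime, let $e>1$ be prime to $\ell$, and let $W$ be cyclic of order $e\ell$. The character $\chi_j:\bs\mapsto u_j$ has Schur element $\prod_{i\ne j}(1-u_j/u_i)$. Take $\varphi(u_\ell)=\zeta_ey^N$, and $\varphi(u_j)=\zeta_{e\ell}^j$ for $j\ne\ell$. Choose $\eta$ of order prime to $\ell$ with $\eta^N=\zeta_e^{-1}$. Then $\theta(u_0)=\theta(u_e)=1$, so $\chi_0$ and $\chi_e$ are in the same $\theta$-block, while $\nu_\eta(\chi_0)=1$ and $\nu_\eta(\chi_e)=0$. Hence the hypothesis of Theorem \ref{positive}(b) cannot be omitted for any $\ell$, nor that of (a) for any odd $\ell$. Theorem \ref{defect} still applies here, because the $\theta$-defect also counts the factors that vanish only modulo $\ell$.
\end{exa}

We have not classified the pairs $(W,\ell)$, with $\ell$ dividing $|W|$, for which the $\Phi$-defect is nevertheless a block invariant.

\subsection{Other essential algebras}
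Chlouveraki and Jacon ask in \cite[\S6.2]{ChJa} whether the defect is a block invariant for every essential algebra, that is, whether the shape of the Schur elements alone implies it. The answer is negative, even in characteristic $0$. Let
$$A=\Z[y^{\pm1}][T]/(F),\qquad F=T\,\big(T-(1+y)\big)\big(T-(1+y)^2\big).$$
The coefficient of $T^2$ in the basis $1,T,T^2$ is a symmetrising trace. Its Schur elements are the values of $F'$ at the roots of $F$, namely
$$(1+y)^3,\qquad -y(1+y)^2,\qquad y(1+y)^3.$$
Thus $A$ is essential. For $y\mapsto-1$ it becomes $\C[T]/(T^3)$, so there is a single block, and the defects in this block are $3$, $2$ and $3$.

\begin{thebibliography}{GGOR}

\bibitem[Bo]{Bo} \textsc{R.~Bott}, Lectures on $K(X)$. Benjamin, New York, 1969.

\bibitem[Br]{Br} \textsc{M.~Brou\'e}, Congruences between Schur elements. Lecture slides, Aachen, June 2023.

\bibitem[BMM1]{BMM1} \textsc{M.~Brou\'e, G.~Malle and J.~Michel}, Generic blocks of finite reductive groups. Ast\'erisque 212 (1993), 7--92.

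\bibitem[BMM2]{BMM2} \textsc{M.~Brou\'e, G.~Malle and J.~Michel}, Towards Spetses I. Transform. Groups 4 (1999), 157--218.

\bibitem[BMR]{BMR} \textsc{M.~Brou\'e, G.~Malle and R.~Rouquier}, Complex reflection groups, braid groups, Hecke algebras. J. reine angew. Math. 500 (1998), 127--190.

\bibitem[CCPP]{CCPP} \textsc{E.~Chavli, M.~Chlouveraki, G.~Pfeiffer and K.~Psaromiligkos}, The BMM symmetrising trace conjecture holds for all complex reflection groups. arXiv:2611.21912.

\bibitem[Ch1]{Ch1} \textsc{M.~Chlouveraki}, Blocks and families for cyclotomic Hecke algebras. Lecture Notes in Math. 1981, Springer, 2009.

\bibitem[Ch2]{Ch2} \textsc{M.~Chlouveraki}, Degree and valuation of the Schur elements of cyclotomic Hecke algebras. arXiv:0802.4306.

\bibitem[ChJa]{ChJa} \textsc{M.~Chlouveraki and N.~Jacon}, Defect in cyclotomic Hecke algebras. arXiv:2105.08580.

\bibitem[ChMa]{ChMa} \textsc{M.~Chlouveraki and G.~Malle}, Intersections of blocks of cyclotomic Hecke algebras. arXiv:2506.12973.

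\bibitem[DuOp]{DuOp} \textsc{C.~F.~Dunkl and E.~M.~Opdam}, Dunkl operators for complex reflection groups. Proc. London Math. Soc. 86 (2003), 70--108.

\bibitem[Fa]{Fa} \textsc{M.~Fayers}, Weights of multipartitions and representations of Ariki--Koike algebras. Adv. Math. 206 (2006), 112--144.

\bibitem[Ge]{Ge} \textsc{M.~Geck}, Brauer trees of Hecke algebras. Comm. Algebra 20 (1992), 2937--2973.

\bibitem[GePf]{GePf} \textsc{M.~Geck and G.~Pfeiffer}, Characters of finite Coxeter groups and Iwahori--Hecke algebras. Oxford University Press, 2000.

\bibitem[GeRo]{GeRo} \textsc{M.~Geck and R.~Rouquier}, Centers and simple modules for Iwahori--Hecke algebras. Progr. Math. 141, Birkh\"auser (1997), 251--272.

\bibitem[GGOR]{GGOR} \textsc{V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier}, On the category $\cO$ for rational Cherednik algebras. Invent. Math. 154 (2003), 617--651.

\bibitem[LyMa]{LyMa} \textsc{S.~Lyle and A.~Mathas}, Blocks of cyclotomic Hecke algebras. Adv. Math. 216 (2007), 854--878.

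\bibitem[Mal]{Mal} \textsc{G.~Malle}, On the rationality and fake degrees of characters of cyclotomic algebras. J. Math. Sci. Univ. Tokyo 6 (1999), 647--677.

\bibitem[Mar]{Mar} \textsc{I.~Marin}, Galois actions on complex braid groups. arXiv:1202.5725.

\bibitem[MaMi]{MaMi} \textsc{I.~Marin and J.~Michel}, Automorphisms of complex reflection groups. Represent. Theory 14 (2010), 747--788.

\bibitem[Ro]{Ro} \textsc{R.~Rouquier}, $q$-Schur algebras and complex reflection groups. Mosc. Math. J. 8 (2008), 119--158.

\bibitem[SGA1]{SGA} \textsc{A.~Grothendieck}, Rev\^etements \'etales et groupe fondamental. Lecture Notes in Math. 224, Springer, 1971.

\end{thebibliography}
\end{document}
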